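\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\act}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\cyc}{\mathrm{cyc}}

\title{Legendrian surgery by unfolding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Legendrian surgery exact triangles of Bourgeois, Ekholm and Eliashberg for full and reduced symplectic homology and for linearized contact homology. The diagonal coefficients of the surgery map are computed in a covering space, where an involution shows that they are odd. As in the original statement, the analytic foundations of symplectic field theory are assumed.
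\end{abstract}
\maketitle

\section*{Introduction}

Attaching Weinstein handles along a link of Legendrian spheres changes the symplectic homology of a Liouville domain by the homology of a complex of cyclic words in the Reeb chords of the link. This is the surgery exact triangle of F.~Bourgeois, T.~Ekholm and Y.~Eliashberg \cite[Theorem 5.6]{BEE}. In this paper we give a shorter proof of it, and of its companions for reduced symplectic homology and linearized contact homology. The initial Liouville domain need not be Weinstein.

The existing proof was outlined in \cite{BEE} and carried out by Ekholm in \cite{E1}, see also \cite[Appendix B]{EL} and \cite{E2}. For a thin handle each cyclic word $w$ gives a Reeb orbit $\gamma_w$, the surgery map is triangular with respect to action, and the difficulty is to count the disks from $\gamma_w$ to $w$. This is done there in three stages. A strip with boundary on the core and the co-core is constructed for each chord, and proved unique in a specially flattened handle. Longer words are reached by an inductive gluing through disks with two positive punctures. Finally, words are closed up by means of holomorphic annuli.

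We replace the three stages by one argument, which treats all words alike. A disk of small energy stays near the graph formed by the spheres and their chords. It therefore lifts to a covering in which $w$ becomes an embedded cycle. There every sphere carries just two relevant points, so after a deformation the whole problem has an involution whose fixed set is a surface. That surface contains exactly one disk, and the other disks come in pairs. The count is thus odd, which suffices because the theorem concerns a field of characteristic $0$. No curves are glued in this count, and no curves with boundary on the co-core appear. The orbits $\gamma_w$ themselves are found from one scattering integral and the contraction principle.

Several ingredients are borrowed. The correspondence between words and orbits, the action filtration, and the device of moving two chord endpoints to antipodal position, where a flat curve is visible, come from \cite{BEE,E1}. The graph of chords was used to constrain curves in dimension three by R.~Avdek \cite{Av}. Curves of small energy are known to produce invariant measures and invariant sets, see \cite{Pr,CP}. Pairing curves by an involution is an argument of M.~Khovanov and P.~Seidel \cite{KS}. Our description of the complexes follows \cite{BO,HN}.

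The complexes of \cite{BEE} are defined under the assumption that the moduli spaces of symplectic field theory can be regularized. We do not remove this assumption, and Section~\ref{sec:prelim} states what is taken from it. The geometric results, Lemma~\ref{l:orbits} and Proposition~\ref{p:diag}, do not depend on it. The two further theorems of \cite{BEE} on Legendrian homology after surgery are not considered here.

\emph{Plan of the paper.} Section~\ref{sec:handles} fixes a model of the handle. Section~\ref{sec:complexes} describes the curves, the complexes and the surgery map. The theorem is stated in Section~\ref{sec:triangles} and proved in Section~\ref{sec:proofs}.

\section{Weinstein handles}\label{sec:handles}

Let $X_0$ be the completion of a Liouville domain of dimension $2n\ge4$, with contact boundary $(Y_0,\alpha)$ and Reeb field $R$. Let $\Lambda=\Lambda_1\cup\dots\cup\Lambda_k\subset Y_0$ be a link of parametrized Legendrian spheres in general position. By this we mean that all Reeb orbits and chords are non-degenerate, and that no chord meets $\Lambda$ at an interior point. The chords are then disjoint embedded arcs, and the closed orbits miss $\Lambda$.

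On $\R^n\times\R^n$ consider the Liouville form and field
\[
\lambda=2y\,dx+x\,dy,\qquad Z=-x\,\p_x+2y\,\p_y .
\]
On $\{|x|=1\}$ put $q=x$, $z=x\cdot y$ and $p=y-zx$. Then $\lambda=dz+p\,dq$, so this hypersurface is $J^1S^{n-1}$. A \emph{chart} is a strict contact embedding of $U_\delta=\{|x|=1,\ |y|<\delta\}$ into $Y_0$ which takes $\{y=0\}$ to a component of $\Lambda$. Choose charts extending the given parametrizations. Only their germs matter, and we also write $U_\delta$ for the union of their images.

The set $\{|x|^2|y|<\delta\}$ is the union of the symplectization of $U_\delta$ and the plane $\{x=0\}$. Gluing one copy of it to $\R\times Y_0$ along each chart, we obtain the completed handle cobordism $W$ of \cite{We}. It contains the cores $L=\bigcup L_j=\{y=0\}$ and the co-cores $C=\{x=0\}$, and $\lambda|_L=0$. We denote the two projections of $W\setminus C=\R\times Y_0$ by $s$ and $\pi$. A set \emph{lies over} $N\subset Y_0$ if its image under $\pi$ is contained in $N$. Points close to $C$ project close to $\Lambda$.

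The surgered domain is bounded by a hypersurface $Y\subset W$ transverse to $Z$ which lies above $Y_0\cup L$. Its completion is denoted by $X$. As in \cite{BEE}, the canonical bundles are trivialized and the Maslov classes vanish, so that orbits and chords have integer gradings.

We will compare $Y$ with a family of thin boundaries. Fix a smooth concave function $g\colon\R\to\R$ with $g=1$ on $[0,\infty)$ and $g'>0$ on $(-\infty,0)$. Replace $U_\eps\subset Y_0$ by
\begin{equation}\label{eq:handle}
\bigl\{\,|x|^2=g\bigl(\log(|y|/\eps)\bigr),\ |y|<\eps\,\bigr\}.
\end{equation}
The resulting hypersurface is smooth, and it is transverse to $Z$ since $Z(g-|x|^2)=2g'+2|x|^2>0$. Push it by the time $\eps$ flow of $Z$, which multiplies its contact form by $e^\eps$, and call the result $Y_\eps$. Then $W\setminus L=\R\times Y_\eps$. We write $X_\eps$ for $X$ with this choice of boundary.

Fix a cylindrical almost complex structure $J_0$ on $\R\times Y_0$ adjusted to $\alpha$. On $W$ we use a structure compatible with $d\lambda$ which equals $J_0$ below $Y_0$ and over $Y_0\setminus U_{2\eps}$, and which above $Y_\eps$ is cylindrical and adjusted to $e^{-\eps}\lambda|_{Y_\eps}$. Such structures will be called \emph{admissible}. They form a contractible space.

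\section{Holomorphic curves and the surgery complexes}\label{sec:complexes}

\subsection{Analytic framework}\label{sec:prelim}

A \emph{cyclic word} $w=(c_1\dots c_m)$, $m\geq1$, is a closed oriented edge path, up to rotation, in the graph whose vertices are the spheres $\Lambda_j$ and whose edges are the chords. Its grading $|w|$ and action $\act(w)$ are the sums of those of its letters. For an orbit, $|\gamma|$ is the Conley--Zehnder index and $\act(\gamma)=\int_\gamma\lambda$.

A \emph{disk from $\gamma$ to $w$} is a holomorphic disk with boundary on $L$, or on $\R\times\Lambda$, with a positive interior puncture at $\gamma$ and negative boundary punctures spelling $w$. Its index is $|\gamma|-|w|$. We also use cylinders, planes, disks without boundary punctures, and disks whose positive puncture is a chord. When curves are counted they are \emph{anchored}: they may have further negative interior punctures, which are capped by planes in the filling. We regard $X$ as split along $Y_0$, so a plane in $X$ is a plane in $W$ anchored in $X_0$.

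The definitions of \cite{BEE} presuppose the following general properties of symplectic field theory, and so do we.
\begin{itemize}
\item[(S1)] The moduli spaces can be regularized and coherently oriented, compatibly with compactness and gluing. An empty compactified space contributes zero. A compact space of unbroken curves without automorphisms contributes its Euler number, that is, the signed count after a small generic perturbation of the equation.
\item[(S2)] The map of a composite cobordism is chain homotopic to the composite of the maps, by a homotopy which does not increase action. A cobordism swept out by Liouville trajectories induces a quasi-isomorphism.
\end{itemize}
Property (S1) makes the complexes and maps exist, and (S2) makes them independent of choices. In addition we use three standard theorems.
\begin{itemize}
\item[--] \emph{Monotonicity} \cite{Si}. In bounded geometry there is $c>0$ such that a non-constant curve which passes through the center of a ball of small radius $\rho$, and is proper in that ball, has area at least $c\rho^2$ there.
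\item[--] \emph{Compactness} \cite{BEHWZ,Ab}. A sequence of curves with fixed topology and asymptotics, lying over a compact set, has a subsequence converging to a stable holomorphic building.
\item[--] \emph{Index formula}, see \cite[Section 2]{Wen}. A Cauchy--Riemann operator on a trivial bundle over $[0,\infty)\times S^1$, with totally real boundary condition and non-degenerate end, has index equal to the Maslov index of the boundary plus the Conley--Zehnder index of the end.
\end{itemize}

Let $u$ be a curve in $W$ or in $\R\times Y_\eps$ with a single positive end $\gamma$. Its \emph{energy} $E(u)$ is $\act(\gamma)$ minus the total action of its negative ends. For the part of $u$ over $Y_0\setminus U_{2\eps}$ and any $s_0$ we have
\begin{equation}\label{eq:energy}
\int u^*d\alpha\le E(u),\qquad \int_{s_0\le s\le s_0+1}u^*(ds\wedge\alpha)\le 2\act(\gamma).
\end{equation}
Indeed, by Stokes' formula $E(u)$ is the integral of the form which is $d\lambda$ between $Y_0$ and $Y_\eps$ and is the differential of the contact form on each cylindrical part. This form is non-negative on complex lines, which gives $E(u)\geq 0$ and the first bound. On a horizontal slice of $u$ in a cylindrical part, the contact form is non-negative and has integral at most $\act(\gamma)$. The layer $0\le s\le\eps$ contributes at most $E(u)$. This gives the second bound.

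\subsection{Generators}

Fix a field $\K$ of characteristic $0$. Orbits and cyclic words have multiplicities. If $w$ is the $\kappa$-fold iterate of a primitive word $v$, then $w$ is \emph{bad} if $|w|-|v|$ is odd, and \emph{good} otherwise. The same definition applies to orbits.

To each orbit and each cyclic word we attach a \emph{block}. It is the cellular complex of a circle, with coefficients in $\K$ twisted by the monodromy $+1$ in the good case and $-1$ in the bad case. Bad blocks are acyclic. The cellular differential is denoted by $d_M$.
\begin{itemize}
\item[--] For $B(\gamma)$ the circle is the image of $\gamma$. It has one vertex $\check\gamma$, at a generic base point, and one edge $\hat\gamma$.
\item[--] For $B(w)$ the circle is the polygon with sides $c_1,\dots,c_m$ divided by $\Z/\kappa$. A vertex is the word $w$ with a marked gap between two letters, and an edge is $w$ with a marked letter. The monodromy is the Koszul sign of the rotation.
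\end{itemize}
The vertices have degree $|\gamma|$, respectively $|w|$.

Choose an exhausting Morse function on $X$ whose critical points outside $X_0$ are the centers $\tau_1,\dots,\tau_k$ of the handles, with a gradient-like field equal to $Z$ on $W$. Let $\mathrm{Morse}(X)$ be its cochain complex, graded by $n$ minus the index. As vector spaces,
\begin{align*}
SH(X)&=\mathrm{Morse}(X)\oplus\bigoplus_{\gamma\subset Y}B(\gamma),\qquad
LH^{\Ho}(\Lambda)=\K\langle\tau_1,\dots,\tau_k\rangle\oplus\bigoplus_wB(w),\\
SLH(X_0,\Lambda)&=SH(X_0)\oplus LH^{\Ho}(\Lambda)=\mathrm{Morse}(X)\oplus\bigoplus_{\beta\subset Y_0}B(\beta)\oplus\bigoplus_wB(w).
\end{align*}

\subsection{Differentials and the surgery map}

For a chord $c$, let $d_{LHA}c$ be the sum of the words at the negative ends of the rigid disks in $\R\times Y_0$ with positive end $c$. The differential of $LH^{\Ho}(\Lambda)$ is $d_M$ plus the result of applying $d_{LHA}$ to each letter by the Leibniz rule. When the marked letter is replaced by a word, one sums over all ways of marking a letter of that word. A word with a marked gap which becomes empty on $\Lambda_j$ is read as $\tau_j$.

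The terms which start at an orbit count cascades. A \emph{step} is a cylinder, a disk with a positive interior puncture, or a plane with its origin on the stable manifold of a critical point, together with a \emph{ray} $\{t=\mathrm{const}\}$ in the cylindrical coordinates of its domain. Steps in a symplectization are non-trivial and are taken up to translation. A \emph{cascade} is a sequence of steps, each beginning at the orbit where the previous one ends. On each such orbit the base point, the end of the incoming ray and the start of the outgoing ray must be in cyclic order.

A cascade starts at $\check\gamma$ if its first ray starts at the base point, and at $\hat\gamma$ if no condition is imposed. It ends
\begin{itemize}
\item[--] at $\hat\beta$ if its last ray ends at the base point of $\beta$, and at $\check\beta$ if no condition is imposed;
\item[--] at an edge or a vertex of $B(w)$ if its last ray ends at the corresponding boundary puncture or boundary arc;
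\item[--] at $\tau_j$ if its last step is a disk on $L_j$ or $\R\times\Lambda_j$ without boundary punctures;
\item[--] at a critical point if its last step is a plane through the stable manifold of that point.
\end{itemize}
Besides the cellular, Morse and Legendrian terms, the differential of $SH(X)$ counts rigid cascades in $\R\times Y$, with planes in $X$. That of $SLH(X_0,\Lambda)$ counts rigid cascades in $\R\times Y_0$, with planes in $X_0$. The \emph{surgery map}
\[
F\colon SH(X)\to SLH(X_0,\Lambda)
\]
is the identity on $\mathrm{Morse}(X)$. On orbits it counts rigid cascades with exactly one step in $W$, which is a cylinder or a disk. Critical points have action $0$, and none of these maps increases action.

Dividing both sides by $\mathrm{Morse}(X)$ gives the reduced version
\[
F^+\colon SH^+(X)\to SH^+(X_0)\oplus LH^{\Ho+}(\Lambda).
\]
In the contact homology version
\[
F^{\cyc}\colon CH(X)\to CH(X_0)\oplus LH^{\cyc}(\Lambda)
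\]
there is one generator for each good orbit and each good cyclic word. Here one counts single cylinders and disks, with asymptotic markers at the orbits in place of rays, and divides by the multiplicity of the output. The differential of $LH^{\cyc}(\Lambda)$ is induced by $d_{LHA}$.

\begin{rmk}
In \cite[Sections 3--5]{BEE} the rigid cascades are listed case by case, and multiplicities are used in place of rays. Two kinds of terms are not displayed there: a cylinder in $W$ followed by a disk in $\R\times Y_0$, and a plane in $X_0$ through the stable manifold of $\tau_j$. They enter the proof of Proposition~\ref{p:chain}. They lower the filtration of Section~\ref{sec:filtration}, so they play no role after that.
\end{rmk}

\section{The surgery triangles}\label{sec:triangles}

We denote the homology of each complex by changing $H$ to $\bbH$.

\begin{prp}\label{p:chain}
The differentials above square to zero, and $F$, $F^+$ and $F^{\cyc}$ are chain maps.
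\end{prp}

\begin{thm}[{\cite[Theorems 5.2, 5.4 and 5.6]{BEE}}]\label{t:main}
The maps $F$, $F^+$ and $F^{\cyc}$ are quasi-isomorphisms. Hence there are exact triangles
\begin{gather*}
L\bbH^{\Ho}_*(\Lambda)\to S\bbH_*(X)\to S\bbH_*(X_0)\to L\bbH^{\Ho}_{*-1}(\Lambda),\\
L\bbH^{\Ho+}_*(\Lambda)\to S\bbH^+_*(X)\to S\bbH^+_*(X_0)\to L\bbH^{\Ho+}_{*-1}(\Lambda),\\
L\bbH^{\cyc}_*(\Lambda)\to C\bbH_*(X)\to C\bbH_*(X_0)\to L\bbH^{\cyc}_{*-1}(\Lambda).
\end{gather*}
\end{thm}

The second assertion follows from the first, since the Legendrian summand of each target is a subcomplex. Symplectic homology vanishes for subcritical Weinstein manifolds \cite{Ci}, which gives the following.

\begin{cor}
If $X_0$ is a subcritical Weinstein manifold, then $S\bbH(X)\cong L\bbH^{\Ho}(\Lambda)$.
\end{cor}

\section{Proofs}\label{sec:proofs}

\subsection{The chain map property}

This part is the usual inspection of boundaries, and nothing in it is new.

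\begin{proof}[Proof of Proposition~\ref{p:chain}]
Consider the $1$-dimensional space of cascades with one step in $W$ between two given generators. A level which splits off between a step and its anchors can be glued to either side, so it creates no end. The ends are as follows.
\begin{itemize}
\item[(a)] A step breaks along an orbit, or the rays of two consecutive steps meet. A broken curve with a ray arises once in each way, so these ends cancel. The only exception is a cylinder in $W$ whose ray meets that of a plane in $X_0$.
\item[(b)] An end of a ray reaches a base point. At an intermediate orbit the cascade falls into two, giving the products of cascade counts in $dF$ and $Fd$. At the first or last orbit the base point is reached from two sides, giving the terms with $d_M$.
\item[(c)] The last ray reaches a boundary puncture. This gives $d_M$ on $B(w)$.
\item[(d)] A disk splits off at a chord in the negative end. This gives $d_{LHA}$ applied to a letter. If the ray ends at a puncture which splits off, then in the upper curve it ends at the new puncture. This is the rule for the marked letter.
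\item[(e)] A gradient line breaks. This gives the Morse differential.
\item[(f)] The boundary of a disk without boundary punctures shrinks to a point, leaving a plane in $W$ through some $L_j$.
\end{itemize}
The ends (f) and the exceptional ends in (a) are exactly the cascades which finish with a plane in the split manifold $X$. They give the part of $Fd$ which passes through $\mathrm{Morse}(X)$. All terms of $dF-Fd$ have now appeared, so $dF=Fd$ by (S1).

The same list without the step in $W$ gives $d^2=0$. In $SLH(X_0,\Lambda)$ the ends (f) then cancel against the planes in $X_0$ whose origin escapes to infinity along $\R\times\Lambda_j$. The reduced case is a quotient of the full one. In the contact homology case only breaking at orbits and (d) occur, and breakings with a bad intermediate orbit or word cancel among themselves, because the monodromy is $-1$.
\end{proof}

\subsection{Reeb orbits after surgery}

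On the hypersurface \eqref{eq:handle} the Reeb field is a positive multiple of the Hamiltonian field
\begin{equation}\label{eq:flow}
\dot y=x,\qquad \dot x=hy,\qquad h=\frac{g'}{2|y|^2}\ge0 .
\end{equation}
This is a particle with position $y$ and velocity $x$ under a repulsive central force. The quantity $z=x\cdot y$ satisfies $\dot z=g+g'/2$, which has a positive lower bound. So a trajectory which enters the handle along a line $(q,p)=\mathrm{const}$ of $J^1S^{n-1}$, $|p|<\eps$, leaves it along another line $(q',p')$.

\begin{lma}\label{l:scatter}
There is a smooth map $P$, defined for $q\neq q'$ and independent of $\eps$, such that the passages through the handle are exactly those with $q\ne q'$ and $(p,p')=\eps P(q,q')$. Their actions are $O(\eps)$.
\end{lma}

\begin{proof}
The scaling $y\mapsto\eps y$ multiplies $\lambda$ by $\eps$, so we may take $\eps=1$. We must show that $p\mapsto q'$ is a diffeomorphism from $\{|p|<1\}$ onto $S^{n-1}\setminus\{q\}$.

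The bivector $x\wedge y$ is conserved and has norm $\rho=|p|$. Thus $v=|x||y|$ equals $\sqrt{z^2+\rho^2}$. For $\rho>0$ the vector $x$ turns from $q$ towards $p$ with angular speed $h\rho/|x|^2=g'\rho/2v^2$. On the hypersurface $v$ increases with $|y|$, so $\sigma=g'/(2g+g')$ is a function of $v$. Dividing the angular speed by $\dot z$ and putting $z=\rho\zeta$, we find the total angle
\[
\theta(\rho)=\int_{\R}\sigma(v)\,\frac{\rho\,dz}{z^2+\rho^2}=\int_{\R}\frac{\sigma\bigl(\rho\sqrt{1+\zeta^2}\,\bigr)}{1+\zeta^2}\,d\zeta .
\]
We have $\sigma(0)=1$ and $\sigma(v)=0$ for $v\ge1$. Also $\sigma'<0$ on $(0,1)$, since $gg''-g'^2<0$ there. Hence $\theta$ decreases from $\pi$ to $0$ on $(0,1)$, with negative derivative.

It remains to check the derivative at $p=0$, where $q'=-q$. The normal variations $(\xi,\eta)$ of $(x,y)$ along this trajectory satisfy
\begin{equation}\label{eq:jacobi}
\dot\eta=\xi,\qquad\dot\xi=h\eta .
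\end{equation}
Starting from $\xi=0$ and $\eta=\delta p$, the solution ends with $\xi=\delta q'$ a positive multiple of $\delta p$.
\end{proof}

From now on fix $A>0$ which is not the action of an orbit of $Y_0$ or of a cyclic word. Only finitely many of these have action less than $A$.

\begin{lma}\label{l:orbits}
For small $\eps$ the orbits of $Y_\eps$ of action less than $A$ are those of $Y_0$, together with one orbit $\gamma_w$ for each cyclic word with $\act(w)<A$. The orbit $\gamma_w$ is non-degenerate, it is simple if $w$ is primitive, and $\gamma_{v^\kappa}=\gamma_v^\kappa$. As $\eps\to0$ it converges to the chords of $w$ away from $\Lambda$, and $\act(\gamma_w)\to\act(w)$. All this is uniform in compact families of charts.
\end{lma}

\begin{proof}
Consider orbits of action less than $A$ which enter the handles, with $\eps\to0$. Their arcs outside the handles have both ends on $\p U_\eps$ and length bounded below. So they are bounded in number and subconverge to the chords of a cyclic word $w$. It therefore suffices to find the orbits which follow a given $w$.

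The flow along a chord defines a germ of symplectomorphism of $T^*S^{n-1}$, its \emph{holonomy}. Non-degeneracy of the chord says that on the graph of the holonomy the two positions are smooth functions of the two momenta. Let $\mathbf q$ and $\mathbf p$ list the positions and momenta at the $2m$ chord ends of $w$. The chords impose $\mathbf q=Q(\mathbf p)$, where $Q(0)$ lists the endpoints. Since the end of one chord differs from the start of the next, Lemma~\ref{l:scatter} shows that the handles impose $\mathbf p=\eps P(\mathbf q)$, with $P$ smooth near $Q(0)$. So the orbits are the solutions of
\[
\mathbf q=Q(\eps P(\mathbf q))
\]
near $Q(0)$. For small $\eps$ the right side is a contraction of a fixed neighborhood of $Q(0)$. There is thus a unique solution, it tends to $Q(0)$, and the linearized equation has only the zero solution. The last property is non-degeneracy. The claims on iterates follow from uniqueness and from the fact that an orbit determines its word.
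\end{proof}

\subsection{The action filtration}\label{sec:filtration}

The \emph{level} of a generator of $SLH(X_0,\Lambda)$ is its action. Below $A$ we give an orbit of $Y_\eps$ the level of the corresponding word or orbit of $Y_0$. Let $\MM_w$ be the space of disks in $W$ from $\gamma_w$ to $w$, without anchors or rays, whose boundary punctures are labelled so as to read $c_1,\dots,c_m$. These disks have no automorphisms. The next statement is proved in Sections~\ref{sec:small}--\ref{sec:count}.

\begin{prp}\label{p:diag}
For small $\eps$ and any admissible almost complex structure the following hold below $A$.
\begin{enumerate}
\item A cylinder or disk in $W$ or $\R\times Y_\eps$, without anchors, whose two ends have the same level is either a trivial cylinder or a disk from some $\gamma_w$ to $w$. In $W$ the trivial cylinders are those over orbits of $Y_0$.
\item We have $|\gamma_w|=|w|$, the space $\MM_w$ is compact, and its Euler number $N_w$ is odd.
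\end{enumerate}
\end{prp}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Fix a small $\eps$ and let $F_\eps$ be the surgery map of $X_\eps$. If $Y_\eps$ has degenerate orbits of action above $A$, perturb it slightly. By compactness this changes neither the emptiness statements nor the counts in Proposition~\ref{p:diag}.

We first show that $F_\eps$ is a quasi-isomorphism on the subcomplexes of action less than $A$. Actions converge to levels, so the differentials and $F_\eps$ respect the finite filtration by level. An anchor uses a definite amount of action, and a non-trivial step in $\R\times Y_0$ lowers the level, as does $d_{LHA}$. By Proposition~\ref{p:diag}(1) and (S1), the associated graded map is therefore the direct sum of the identity of $\mathrm{Morse}(X)$, the identities of the blocks $B(\beta)$, and maps
\[
B(\gamma_w)\to B(w)
\]
defined by $\MM_w$.

Since $|\gamma_w|=|w|$, and likewise for the primitive root of $w$, the orbit $\gamma_w$ is bad exactly when $w$ is. In that case both blocks are acyclic. Suppose they are good, of multiplicity $\kappa$. On a disk of $\MM_w$ there are $\kappa$ rays which start at the base point, and $\kappa$ rays which end at a given edge of $B(w)$. Forgetting the labels divides both counts by $\kappa$. So the map is multiplication by $\pm N_w$ on both homology groups of the circle. As $N_w$ is odd, it is invertible in $\K$. This proves the claim.

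Now let $F$ be the map for the given boundary $Y$. For small $\eps$ the hypersurface $Y_\eps$ lies below $Y$. By (S2) there are a quasi-isomorphism $\Psi\colon SH(X)\to SH(X_\eps)$ and a homotopy $\Theta$, neither increasing action, with
\[
F-F_\eps\Psi=d\Theta+\Theta d .
\]
A homology class of the target is represented below some $A$. For small $\eps$ it is in the image of $F_\eps$, hence of $F$. Next, let $a$ be a cycle with $Fa=db$, and take $A$ larger than the actions of $a$ and $b$. Then $F_\eps\Psi a=d(b-\Theta a)$ below $A$. So $\Psi a$ is a boundary, and hence so is $a$.

For $F^+$ omit the level $0$. For $F^{\cyc}$ the graded map sends each good $\beta$ to $\beta$ and each good $\gamma_w$ to $\pm N_w\,w$, and the rest of the argument is unchanged.
\end{proof}

\subsection{Curves of small energy}\label{sec:small}

We need the next lemma both in $Y_0$ and in a covering. Let $M$ be a covering of an open subset of $Y_0$, such that the preimage of $\Lambda$, again denoted by $\Lambda$, is a union of spheres which project diffeomorphically. Let $K\subset M$ be the preimage of a compact set. The constructions of Section~\ref{sec:handles} and the bounds \eqref{eq:energy} apply to $M$. We allow the charts and $J_0$ to vary in a compact family which is constant outside a compact subset of $M$.

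\begin{lma}\label{l:confine}
Let $u_\nu$ be connected curves over $K$, in the handle cobordism of $M$ or in the symplectization of its positive end, for admissible structures with $\eps_\nu\to0$. Suppose that $u_\nu$ has a single positive end $\gamma_\nu$, that $\act(\gamma_\nu)<A$, and that $E(u_\nu)\to0$. Let $K_0\subset M$ be a compact set with $\p K_0\cap\Lambda=\varnothing$, such that all $\gamma_\nu$ lie over one compact subset of its interior. Then $u_\nu$ lies over the interior of $K_0$ for large $\nu$.
\end{lma}

\begin{proof}
We pass to subsequences freely. Suppose that $(s_\nu,b_\nu)$ lies on $u_\nu$ and $b_\nu\to b\notin\Lambda$. Translate $u_\nu$ by $-s_\nu$. Over any compact subset of $M\setminus\Lambda$ the curves are eventually proper, without boundary, and holomorphic for the cylindrical structure. Their area form is $ds\wedge\alpha+d\alpha$. By \eqref{eq:energy} their area measures converge to a measure $\mu$ on $\R\times(M\setminus\Lambda)$, with mass at most $2A$ in each open slab of height $1$. It is also the limit of the measures defined by $ds\wedge\alpha$ alone.

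For a compactly supported function $f$ we have
\[
\int u_\nu^*d(f\,ds)=\int u_\nu^*d(f\alpha)=0 .
\]
The component of $du_\nu$ in $\ker\alpha$ has $L^2$-norm $O(E(u_\nu)^{1/2})$, so by the Cauchy--Schwarz inequality all terms containing it tend to $0$. What remains is $\int Rf\,d\mu=\int\p_sf\,d\mu=0$. Thus in a flow box with Reeb time $t$ we have $\mu=ds\,dt\otimes\mu'$, where the transverse measure $\mu'$ is invariant under holonomy. By monotonicity, a small ball of radius $\rho$ about $(0,b)$ has measure at least $c\rho^2$. Letting $\rho\to0$, we see that $\mu'$ has an atom at $b$, of mass at least a constant $c'>0$ independent of $b$.

Hence $\mu\ge c'\,ds\,dt$ on $\R\times\ell$, where $\ell$ is the maximal trajectory of $b$ in $M\setminus\Lambda$. This has two consequences.
\begin{itemize}
\item[(i)] Every point of $\R\times\ell$ is a limit of points of the translated curves. In particular $\ell\subset K$.
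\item[(ii)] The length of $\ell$ is at most $2A/c'$. As $\ell\subset K$, it is a closed orbit or the interior of a chord.
\end{itemize}
By non-degeneracy the trajectories in (ii) form a locally finite family.

If the lemma fails, then by connectedness there is such a limit point $b$ on $\p K_0$. Choose a closed ball $\Delta$ centered at $b$ which misses $\Lambda$, all $\gamma_\nu$, and all trajectories of the family except $\ell$. The function $s$ is bounded above on the part of $u_\nu$ over $\Delta$. Choose $(s_\nu,b_\nu)$ anew, as a point where it is maximal. The limit of these $b_\nu$ lies on $\ell$ by (ii). By (i) the point $(1,b)$ is then a limit of points of the translated curves, contradicting maximality.
\end{proof}

\subsection{Unfolding a word}\label{sec:unfold}

Fix $w=(c_1\dots c_m)$. Let $G\subset Y_0$ be the union of its chords and of the spheres which they touch. Let $N$ be a thin open neighborhood which deformation retracts to $G$, and let $\Gamma$ be the graph obtained from $G$ by collapsing each sphere to a point.

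The loop $w$ in $\Gamma$ follows the orientations of the edges, so it never backtracks. It therefore acts on the universal covering tree by translating a line through $m$ edges. The quotient of the tree by this action is a covering $\wt\Gamma\to\Gamma$, which consists of an embedded cycle of length $m$ with trees attached. Let $M\to N$ be its pull-back under $N\to G\to\Gamma$. This covering is trivial near each sphere, so it extends over the handles. Let $K\subset M$ be the preimage of a compact neighborhood of $G$ in $N$.

The cycle of $\wt\Gamma$ corresponds to a \emph{necklace} $\wt G\subset M$. It consists of $m$ distinct spheres joined cyclically by chords $\wt c_1,\dots,\wt c_m$. By Lemma~\ref{l:orbits}, whose proof is local, it carries a simple orbit $\wt\gamma$, which covers $\gamma_w$.

\begin{proof}[Proof of Proposition~\ref{p:diag}\,(1)]
There are finitely many choices of the two ends. Fix one, and consider curves with these ends for a sequence $\eps\to0$. Their energies tend to $0$.

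Suppose that the positive end is an orbit $\beta$ of $Y_0$. By Lemma~\ref{l:confine} in $Y_0$, the curves eventually lie over a small neighborhood of $\beta$. They are thus $J_0$-holomorphic cylinders between orbits of equal action, and are trivial.

Suppose that the positive end is $\gamma_w$. By the same lemma the curves lie over an arbitrarily small neighborhood of $G$. The fundamental group of the domain is generated by the loop around the positive puncture, so the curves lift to curves over $K$ with positive end $\wt\gamma$. By Lemma~\ref{l:confine} in $M$, the lifts lie over an arbitrarily small neighborhood of $\wt G$. The negative end is therefore not an orbit of $Y_0$. It is a word in the $\wt c_i$, or the orbit of such a word. This word is an oriented path which winds once around the cycle, so it is $(\wt c_1\dots\wt c_m)$. Thus a disk ends at $w$. A cylinder lies in $\R\times Y_\eps$ and ends at $\gamma_w$, so it has zero energy and is trivial.
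\end{proof}

A disk of $\MM_w$ has exactly one lift whose $i$-th puncture goes to $\wt c_i$ for all $i$. So for small $\eps$ the covering identifies $\MM_w$, together with its Fredholm problem, with the space $\wt\MM$ of disks over $K$ from $\wt\gamma$ to $(\wt c_1\dots\wt c_m)$.

\subsection{The diagonal coefficients}\label{sec:count}

Each sphere of the necklace contains one arrival point and one departure point, and its chart can be changed independently of the others. This is what the covering achieves. Near the poles $\pm e_1\in S^{n-1}$ we use the coordinates $q=(x_2,\dots,x_n)$ and the dual momenta $p$.

\begin{lma}\label{l:normal}
The charts of the necklace can be deformed so that every chord $\wt c_i$ leaves from $e_1$, arrives at $-e_1$, and has holonomy
\[
\phi_0(q,p)=\bigl(Dq,\,D(p+Tq)\bigr),
\]
where $T=\act(c_i)$ and $D=\operatorname{diag}(\pm1,1,\dots,1)$ depend on $i$.
\end{lma}

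\begin{proof}
An isotopy of $S^{n-1}$, lifted to $J^1S^{n-1}$, moves the two points to the poles. Let $\phi$ be the resulting holonomy of a chord, and let $O=\{p=0\}$. The Lagrangians $\phi^{-1}(O)$ and $\phi_0^{-1}(O)=\{p=-Tq\}$ are transverse to $O$. So a shear $\psi_1(q,p)=(q+df(p),p)$ with $df(0)=0$ takes the first to the second. Then $\phi=\psi_2\phi_0\psi_1$, where $\psi_2$ preserves $O$. Choose $D$ so that $\psi_2$ also preserves the orientation of $O$.

Each $\psi_j$ is joined to the identity through symplectic germs which fix $0$ and preserve $O$: rescale it to its linear part, and use that $GL^+(n-1,\R)$ is connected. Such a path is generated by Hamiltonians vanishing on $O$. Cut them off near the pole and regard them as contact Hamiltonians independent of $z$. They generate strict contact isotopies of $J^1S^{n-1}$ preserving the zero section. Changing the charts by these isotopies removes $\psi_1$ and $\psi_2$.
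\end{proof}

Continue the final departure chart along the Reeb flow to a neighborhood of the chord. The transition to the arrival chart is then
\begin{equation}\label{eq:transition}
(q,p,z)\mapsto\bigl(Dq,\ D(p+Tq),\ z-T-\tfrac T2|q|^2\bigr),
\end{equation}
which commutes with $(q,p,z)\mapsto(-q,-p,z)$. Hence the involutions $\operatorname{diag}(1,-1,\dots,-1)$, acting on both $x$ and $y$ in each handle, fit together to an involution $\iota$ of the cobordism over a neighborhood of $\wt G$. It preserves $\lambda$, $L$ and both boundaries.

Let $r\in[0,1]$ be the parameter of the deformation. Deform $J_0$ along with the charts, independently of $\eps$, so that at $r=1$ it is $\iota$-invariant near $\wt G$. Choose a small invariant compact neighborhood $K_0\subset K$ of $\wt G$, over which $J_0$ is invariant at $r=1$. We take $K_0$ so small that it meets no other sphere and contains no closed orbit or chord of action at most $A$, other than the $\wt c_i$. Then take $\eps$ small, and join the lifted almost complex structure through admissible ones to one which is invariant over $K_0$. We obtain orbits $\wt\gamma_r$ and spaces $\wt\MM_r$ of disks over $K$, with $\wt\MM_0=\wt\MM$.

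\begin{lma}\label{l:compact}
For small $\eps$ the space $\bigcup_r\{r\}\times\wt\MM_r$ is compact, and all its disks lie over the interior of $K_0$.
\end{lma}

\begin{proof}
The second claim follows from Lemma~\ref{l:confine}. Consider a limit building, which lies over $K_0$. By exactness every non-constant component has a positive puncture. The building has the topology of a disk and one positive end. So every such component has exactly one positive puncture, and no two of them are joined through nodes.

By the proof of Lemma~\ref{l:orbits}, the only orbits available at the positive end are iterates of $\wt\gamma_r$. A top component with positive end $\wt\gamma_r$ has negative ends which together wind once around the cycle. So it is a trivial cylinder. At the negative end there are no orbits. A disk there with positive end $\wt c_i$ has as its negative word an oriented path in the cycle homotopic to that edge, that is, $\wt c_i$ itself. So it is a trivial strip. By stability the building is a single smooth disk.
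\end{proof}

It follows that the Euler number modulo $2$ of the index $0$ part of $\wt\MM_r$ does not depend on $r$.

\begin{lma}\label{l:fixed}
The involution has exactly one fixed point $u_0$ in $\wt\MM_1$. The even part of the linearized operator at $u_0$ is invertible, and the odd part has index $0$.
\end{lma}

\begin{proof}
The fixed set of $\iota$ is a complex curve. It consists of the $(x_1,y_1)$-planes in the handles and the strips $\R\times\wt c_i$. In each handle the arriving strip is the quadrant $\{x_1<0,\ y_1\ge0\}$ and the departing strip is $\{x_1>0,\ y_1\ge0\}$. The closure $\Sigma$ of the union of the strips is thus obtained by joining them cyclically along the rays $\{x_1=0,\ y_1\ge0\}$. It is a disk with boundary on $L$, with $m$ negative boundary punctures and one positive interior puncture. The orbit at that puncture follows the necklace, so it is $\wt\gamma_1$. The inclusion of $\Sigma$ is the disk $u_0$.

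Since the domains have no automorphisms, any fixed point of $\wt\MM_1$ is a proper holomorphic map into the fixed set. The complement of $L$ in the fixed set consists of the interior of $\Sigma$ and $m$ pieces $\{y_1<0\}$. The degree over each component can be read off at the positive end. It is $1$ over the first and $0$ over the others. By the open mapping theorem the map is a biholomorphism onto $\Sigma$, so it is $u_0$.

The even part of the linearization is $\bar\p$ on the vector fields of $\Sigma$, together with the variations of the domain. The kernel of $\bar\p$ consists of infinitesimal automorphisms and is zero. Its cokernel is the space of variations of the domain. So the even part is invertible.

The odd part acts on the normal bundle of $\Sigma$. In the handles this bundle has the coordinates $\xi=(x_2,\dots,x_n)$ and $\eta=(y_2,\dots,y_n)$. Along a chord they continue as $\xi=q$ and $\eta=p+zq$, and \eqref{eq:transition} multiplies both by $D$. The Liouville flow only rescales them by positive factors. So the normal bundle is $V\oplus V$ for a flat Euclidean bundle $V$, with symplectic form $d\eta\wedge d\xi$ and boundary condition $\eta=0$. To compute the index we may take $\zeta=\eta+i\xi$ as complex coordinate.

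Along a chord the linearized flow is $\dot\eta=\xi$, $\dot\xi=0$. At a boundary puncture the operator is therefore asymptotic to
\[
\zeta\mapsto\p_s\zeta+i\p_t\zeta-ia\xi,\qquad a=1 .
\]
This end is non-degenerate for all $a>0$. The only eigenfunctions whose eigenvalue tends to $0$ with $a$ are the constants $i\xi$. They give the solutions $e^{as}i\xi$, which decay as $s\to-\infty$. So the index is the same as for $a=0$ with bounded sections allowed, that is, with the puncture filled in.

We are left with a half-cylinder and the boundary condition $\eta=0$. Up to a change of time, the linearized flow along $\wt\gamma_1$ is \eqref{eq:jacobi}, with $h\ge0$ not identically zero. Every such system is non-degenerate, because
\[
\tfrac{d}{dt}\langle\xi,\eta\rangle=|\xi|^2+h|\eta|^2
\]
excludes periodic solutions. We may thus deform $h$ to $1$. If $V$ is trivial, the boundary condition is constant and the flow is the standard hyperbolic one. The Maslov and Conley--Zehnder indices then vanish, and so does the index. In general apply this to the sum of two copies of the operator, since the orthogonal holonomy of $V\oplus V$ can be deformed to the identity.
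\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:diag}\,(2)]
By Lemma~\ref{l:fixed}, a small operator of finite rank makes the odd part of the linearization at $u_0$ invertible. Add it to the Cauchy--Riemann section in an equivariant chart at $u_0$, using an invariant cut-off. The added term is linear in the odd variables, so it is equivariant and vanishes on fixed maps. Thus $u_0$ is still the only fixed zero, and it is now regular and isolated.

The other zeros form a compact set on which $\iota$ acts freely. A generic perturbation on the quotient makes them regular, and they then come in pairs. So the index $0$ part of $\wt\MM_1$ has odd Euler number. By Lemma~\ref{l:compact} the same holds for $\wt\MM_0=\MM_w$, and this space is compact. In particular $\MM_w$ contains a disk of index $0$. All its disks have index $|\gamma_w|-|w|$, so $|\gamma_w|=|w|$ and $N_w$ is odd.
\end{proof}

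This completes the proof of Theorem~\ref{t:main}.

\begin{thebibliography}{99}

\bibitem{Ab} C.~Abbas, \emph{An introduction to compactness results in symplectic field theory}, Springer, 2014.

\bibitem{Av} R.~Avdek, \emph{Combinatorial Reeb dynamics on punctured contact 3-manifolds}, Geom. Topol. 27 (2023); arXiv:2005.11428.

\bibitem{BEE} F.~Bourgeois, T.~Ekholm, Y.~Eliashberg, \emph{Effect of Legendrian surgery}, with an appendix by S.~Ganatra and M.~Maydanskiy, Geom. Topol. 16 (2012), 301--389.

\bibitem{BEHWZ} F.~Bourgeois, Y.~Eliashberg, H.~Hofer, K.~Wysocki, E.~Zehnder, \emph{Compactness results in symplectic field theory}, Geom. Topol. 7 (2003), 799--888.

\bibitem{BO} F.~Bourgeois, A.~Oancea, \emph{An exact sequence for contact- and symplectic homology}, Invent. Math. 175 (2009), 611--680.

\bibitem{Ci} K.~Cieliebak, \emph{Handle attaching in symplectic homology and the chord conjecture}, J. Eur. Math. Soc. 4 (2002), 115--142.

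\bibitem{CP} D.~Cristofaro-Gardiner, R.~Prasad, \emph{Low-action holomorphic curves and invariant sets}, arXiv:2401.14445.

\bibitem{E1} T.~Ekholm, \emph{Holomorphic curves for Legendrian surgery}, arXiv:1906.07228.

\bibitem{E2} T.~Ekholm, \emph{Legendrian surgery}, arXiv:2411.12144.

\bibitem{EL} T.~Ekholm, Y.~Lekili, \emph{Duality between Lagrangian and Legendrian invariants}, Geom. Topol. 27 (2023); arXiv:1701.01284.

\bibitem{HN} M.~Hutchings, J.~Nelson, \emph{Axiomatic $S^1$ Morse--Bott theory}, Algebr. Geom. Topol. 20 (2020), 1641--1690.

\bibitem{KS} M.~Khovanov, P.~Seidel, \emph{Quivers, Floer cohomology, and braid group actions}, J. Amer. Math. Soc. 15 (2002), 203--271.

\bibitem{Pr} R.~Prasad, \emph{Invariant probability measures from pseudoholomorphic curves I}, arXiv:2109.00102.

\bibitem{Si} J.-C.~Sikorav, \emph{Some properties of holomorphic curves in almost complex manifolds}, in: Holomorphic curves in symplectic geometry, Progr. Math. 117, Birkh\"auser, 1994, 165--189.

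\bibitem{We} A.~Weinstein, \emph{Contact surgery and symplectic handlebodies}, Hokkaido Math. J. 20 (1991), 241--251.

\bibitem{Wen} C.~Wendl, \emph{Automatic transversality and orbifolds of punctured holomorphic curves in dimension four}, Comment. Math. Helv. 85 (2010), 347--407.

\end{thebibliography}

\end{document}
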